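\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thmzero}{Theorem 0}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{rr}{Riemann--Roch Theorem}
\newtheorem*{vanishing}{Vanishing Theorem}
\newtheorem*{zariski}{Zariski Decomposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Set-up}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\up}[1]{\lceil #1\rceil}

\title[Canonical stability for threefolds of given index]
{A short proof of canonical stability for threefolds of given index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

We work over an algebraically closed field of characteristic zero. For a smooth projective threefold $X$ of general type, let $\phi_m$ be the rational map given by $|mK_X|$. Following \cite{Ch}, call $\phi_m$ \emph{stably birational} when $\phi_n$ is birational onto its image for each $n\ge m$. The question is how large $m$ must be in terms of the canonical index $r$ of a minimal model of $X$. For $r\ge2$, Hanamura \cite{Hana} obtained a bound of about $4r$, and M.~Chen roughly halved it.

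\begin{thmzero}[{\cite[Main Theorem]{Ch}}]
Let $X$ be a smooth projective threefold of general type whose minimal models have canonical index $r\ge2$. Then $\phi_m$ is generically finite for $m\ge l_0(r)$, and $\phi_{m_0(r)}$ is stably birational, where
\[
\begin{array}{c|cccccc}
r&2&3&4&5&6&\ge7\\ \hline
l_0(r)&10&11&13&15&16&2r+4\\
m_0(r)&11&15&17&18&19&2r+6
\end{array}
\]
\end{thmzero}

The proof in \cite{Ch} starts from Hanamura's quadratic estimates for plurigenera and from his result that certain pluricanonical systems are not composed of a pencil. It passes through six theorems, divided according to $r$ and to the dimension of the image of $\phi_{r+2}$ or $\phi_{r+3}$, and it invokes the theorems of Reider and Clifford. This note gives a short proof that needs neither these inputs nor the division by dimension. The bounds also come out slightly better, so the following statement contains Theorem~0.

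\begin{mainthm}
Let $X$ and $r\ge2$ be as in Theorem 0, and put
\[
\begin{array}{c|cccccc}
r&2&3&4&5&6&\ge7\\ \hline
l_1(r)&10&11&13&14&16&2r+3\\
m_1(r)&11&13&16&15&17&2r+5
\end{array}
\]
Then

{\rm(i)} $\phi_m$ is generically finite for all $m\ge l_1(r)$;

{\rm(ii)} $\phi_{m_1(r)}$ is stably birational.
\end{mainthm}

\begin{remark}
Bounds independent of $r$ are now known: $\phi_m$ is birational for $m\ge57$ \cite{CC,Ch18} and generically finite for $m\ge38$ \cite{Zh}. They are better for large $r$, but they rest on a classification of baskets of singularities and do not give Theorem 0 for small $r$. Han \cite{Han} obtains bounds in terms of the index in every dimension by means of log canonical centres. None of these results is used here.
\end{remark}

Here is the method. Take any pencil in $|aK_X|$ with $a\le\max\{4,r+1\}$, and restrict the canonical class of the minimal model to a surface of the pencil. Its square and its degrees on curves are multiples of $1/r$. We feed this into a single inequality of Reider type, Lemma \ref{key}. The bound on the square already gives generic finiteness. The bound $1/r$ on degrees gives birationality for $m\ge3r+4$ when $r\ge3$. For $r\ge5$ this birationality raises the bound on degrees to $2/r$, and the same inequality then gives $2r+5$.

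Several ingredients are borrowed. Estimating plurigenera in terms of the index by Riemann--Roch is due to Hanamura \cite{Hana}, and the reduction to a surface is the principle of Tankeev \cite{Ta} and Matsuki \cite{Mat}. Lemma \ref{key} is a variant of the extensions of Reider's theorem \cite{Reider} to $\QQ$-divisors by Ein--Lazarsfeld \cite{EL}, Ma\c sek \cite{Mas} and Langer \cite{Lan}. We prove it in full by Sakai's method \cite{Sa90} (see also \cite{YZZ}). Criteria of this kind were applied to pencils on threefolds in \cite{CC}. The idea of reaching degree $2/r$ through a higher pluricanonical map comes from Step 3 of the proof of \cite[Theorem 4.2]{Ch}, where it is applied to one particular family of curves. What is added here is the combination of the sharp Reider inequality with the two integrality properties, and the numerical criterion for generic finiteness in Proposition \ref{finite}.

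\section{Preliminaries}

By the Lefschetz principle we may work over $\mathbb C$. Pluricanonical maps and the plurigenera $P_n=h^0(nK_X)$ do not change on passing to a minimal model. So from now on $X$ is a projective threefold with terminal singularities, $K_X$ is nef and big, and $rK_X$ is Cartier, with $r\ge2$.

The set $\operatorname{Sing}X$ is finite. Using general very ample divisors, we can write
\begin{equation}\label{move}
rK_X\sim A_1-A_2,\qquad A_i\cap\operatorname{Sing}X=\varnothing .
\end{equation}
As $K_X$ is Cartier near the $A_i$, the number $rK_X^3$ is a positive integer.

We quote three standard results.

\begin{rr}[{\cite[\S10]{Reid}}]
For $n\in\mathbb Z$ put $\chi(n)=\chi(X,\OO_X(nK_X))$. Then
\[
\chi(n)=\tfrac1{12}n(n-1)(2n-1)K_X^3+cn+p(n),
\]
where $c$ is a constant and $p(n+r)=p(n)$. Moreover $\chi(n)=P_n$ for $n\ge2$.
\end{rr}

Serre duality holds for these sheaves, because they are Cohen--Macaulay \cite[Corollary 5.25]{KM}. It gives $\chi(1-n)=-\chi(n)$.

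\begin{vanishing}[{\cite{Ka,Vi}; for surfaces \cite{Sa84}, \cite[\S6]{La97}}]
Let $D$ be a nef and big $\QQ$-divisor on a smooth projective variety $V$. Assume that $\dim V=2$, or that the fractional part of $D$ has simple normal crossing support. Then $H^1(V,K_V+\up D)=0$.
\end{vanishing}

\begin{zariski}[{\cite[\S2.3.E]{La04}}]
A big $\QQ$-divisor on a smooth projective surface is a sum $Q+N$ of $\QQ$-divisors such that $Q$ is nef and big, $N\ge0$, $Q\cdot N=0$, and the components of $N$ have negative definite intersection matrix.
\end{zariski}

Curves are reduced and irreducible. A point is \emph{very general} if it lies outside a suitable countable union of proper closed subsets. A variety of general type is not covered by rational or elliptic curves, so every curve through a very general point of it has geometric genus at least $2$.

A linear system \emph{distinguishes} two points if one of its sections vanishes at exactly one of them. Suppose that a system distinguishes all pairs of distinct points outside a countable union of proper closed subsets. Then its map is birational, since otherwise a very general fibre would contain such a pair.

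\section{Some lemmas}

\begin{lemma}\label{pluri}
We have $P_n\ge2$ for all $n\ge r+2$, and $P_a\ge2$ for some $a\le\max\{4,r+1\}$.
\end{lemma}

\begin{proof}
Put $\Delta(n)=\chi(n+r)-\chi(n)$. For $n\ge-1$, Riemann--Roch gives
\[
\Delta(n+1)-\Delta(n)=\Bigl(n+\frac r2\Bigr)rK_X^3\ge n+\frac r2 .
\]
Since $\chi(0)+\chi(1)=0$, we have $\Delta(0)+\Delta(1)=P_r+P_{r+1}\ge0$. Hence $\Delta(1)>0$, and $P_{n+r}\ge\Delta(n)>2$ for all $n\ge2$. This proves the first assertion, and also the second when $r=2$.

If $r\ge3$, then $\Delta(-1)=P_{r-1}+P_2\ge0$. So $\Delta(0)\ge\frac12$ and $\Delta(1)\ge2$. Thus $P_r+P_{r+1}>2$, and we can take $a=r$ or $a=r+1$.
\end{proof}

\begin{setup}\label{set}
Fix $a$ as in Lemma \ref{pluri} and a pencil in $|aK_X|$. Let $\pi\colon Y\to X$ be a resolution, with simple normal crossing exceptional divisor, on which the pencil defines a morphism $f\colon Y\to\mathbb P^1$. Put $H=\pi^*K_X$. Then $H$ is nef and big, $H\le K_Y$, and the fractional part of $H$ lies over $\operatorname{Sing}X$.

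Let $F$ be a very general fibre of $f$. It is smooth, but may be disconnected. On each component $S$ of $F$, the divisors $K_S=K_Y|_S$ and $H|_S$ are big. In particular $S$ is of general type. By \eqref{move}, $rH|_S$ is linearly equivalent to an integral divisor that misses the fractional part of $H|_S$. So $r(H|_S)^2$ is a positive integer, and
\begin{equation}\label{square}
(H|_S)^2\ge\frac1r .
\end{equation}
\end{setup}

\begin{lemma}\label{reduce}
Let $t\ge r+1$ be an integer and put $m=a+1+t$. If $|K_S+\up{tH|_S}|$ gives a generically finite (resp.\ birational) map for every component $S$ of $F$, then $\phi_m$ is generically finite (resp.\ birational).
\end{lemma}

\begin{proof}
The divisor $mK_Y-(K_Y+\up{tH}+F)$ is linearly equivalent to the sum of $tK_Y-\up{tH}$ and the fixed part of the pencil in $|aK_Y|$. This sum is effective and contains no component of $F$. By Bertini's theorem $\up{tH}|_S=\up{tH|_S}$, so the Vanishing Theorem gives a surjection
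\[
H^0(Y,K_Y+\up{tH}+F)\longrightarrow\bigoplus_S H^0(S,K_S+\up{tH|_S}).
\]
Hence $\phi_m$ is generically finite (resp.\ birational) on each component of $F$, and different components have different images.

As $m-a\ge r+2$, Lemma \ref{pluri} provides a nonzero section of $(m-a)K_Y$. Multiplying the pencil by it shows that $f$ factors rationally through $\phi_m$. So a general fibre of $\phi_m$ lies in a single fibre of $f$, and the lemma follows.
\end{proof}

\begin{lemma}\label{key}
Let $L$ be a nef $\QQ$-divisor with $L^2>8$ on a smooth projective surface $S$. Let $x\ne y$ be points, off the fractional part of $L$, which $|K_S+\up L|$ does not distinguish. Then there are curves $C_x\ni x$ and $C_y\ni y$, possibly equal, whose reduced union $E$ has the following properties:

{\rm(i)} $L-E$ is big;

{\rm(ii)} $\gamma\le2+\gamma^2/L^2$ for every real number $\gamma$ with $0\le\gamma\le L\cdot E$.
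\end{lemma}

\begin{proof}
Let $\sigma\colon S'\to S$ be the blow-up of $x$ and $y$, with exceptional curves $e_1,e_2$. The divisor $D=\sigma^*L-2e_1-2e_2$ is big, because $D^2>0$ and $D\cdot\sigma^*L>0$. Let $D=Q+N$ be its Zariski decomposition, and write
\[
N=\sigma^*B-\mu_1e_1-\mu_2e_2,\qquad B=\sigma_*N\ge0,\quad \mu_i\in\QQ .
\]

\emph{Step 1. Finding the curves.} We have
\[
K_{S'}+\up Q\le K_{S'}+\up D=\sigma^*(K_S+\up L)-e_1-e_2 .
\]
Therefore $\sigma_*\OO_{S'}(K_{S'}+\up Q)=\mathcal I_W(K_S+\up L)$ for a subscheme $W\subsetneq S$ containing $x$ and $y$. This sheaf has $H^1=0$, by the Vanishing Theorem and the Leray spectral sequence. So every section of $K_S+\up L$ on $W$ extends to $S$. If $x$ or $y$ were an isolated point of $W$, the two points would be distinguished. Hence $W$ contains curves $C_x\ni x$ and $C_y\ni y$.

Away from $x$ and $y$, the scheme $W$ is the divisor $\up L-\up{L-B}$. The coefficients of $L$ along $C_x$ and $C_y$ are integers, so $B\ge E$. Thus $L-E=\sigma_*Q+(B-E)$ is big.

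\emph{Step 2. The inequality.} Since $L\cdot E\le L\cdot B$, we can write $\gamma=\theta L\cdot B$ with $0\le\theta\le1$. From $Q\cdot N=0$ we get
\begin{align*}
0\ge\theta(1-\theta)N^2&=(D-\theta N)\cdot\theta N\\
&=\gamma-(\theta B)^2-\sum_{i=1}^2\theta\mu_i(2-\theta\mu_i).
\end{align*}
Each term of the last sum is at most $1$, and $(\theta B)^2\le\gamma^2/L^2$ by the Hodge index theorem. This proves (ii).
\end{proof}

\section{The generic finiteness}

\begin{proposition}\label{finite}
Let $L$ be a nef $\QQ$-divisor with $L^2>9$ on a smooth projective surface $S$ of general type. Then $|K_S+\up L|$ gives a generically finite map $\psi$.
\end{proposition}

\begin{proof}
Suppose not.

\emph{Step 1. Choosing two points.} Let $Z$ be the union of the support of the fractional part of $L$, the countably many curves of negative self-intersection and, if the system is nonempty, its base locus. Take $x\notin Z$ and a curve $\Gamma\ni x$ contracted by $\psi$. If the system is empty, take any curve $\Gamma\ni x$.

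Two distinct curves through $x$ of self-intersection $0$ meet, so they are not numerically equivalent. There are therefore only countably many such curves. Choose $y\in\Gamma\setminus Z$, with $y\ne x$, lying on none of them except possibly $\Gamma$. The points $x,y$ are not distinguished, so Lemma \ref{key} gives $E=C_x\cup C_y$.

The inequality of Lemma \ref{key}(ii) fails for $\gamma=3$. Hence $L\cdot E<3$, and $E^2\le(L\cdot E)^2/L^2<1$. As $x,y\notin Z$, no component of $E$ has negative self-intersection. So the components of $E$ have self-intersection $0$ and do not meet each other. By the choice of $y$, either $E=\Gamma$, or $C_x$ and $C_y$ are disjoint.

\emph{Step 2. Restricting to $E$.} Let $L-E=Q+N$ be the Zariski decomposition. Then $\up Q+E\le\up L$. The difference is supported on negative curves, so it contains no component of $E$. The Vanishing Theorem gives a surjection
\begin{equation}\label{onto}
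H^0(S,K_S+\up Q+E)\longrightarrow\bigoplus_{C\subset E}H^0\bigl(C,\omega_C(\up Q)\bigr).
\end{equation}
Each component $C$ of $E$ is nef, so it meets the big divisors $K_S$ and $\up Q$ positively. By Riemann--Roch on $C$,
\[
h^0\bigl(C,\omega_C(\up Q)\bigr)\ge\tfrac12K_S\cdot C+\up Q\cdot C>1 .
\]
Thus the system is nonempty and $\psi$ contracts no component of $E$. In particular $E\ne\Gamma$, so $C_x$ and $C_y$ are disjoint.

Now \eqref{onto} yields a section of $K_S+\up L$ that vanishes identically on $C_x$ but not on $C_y$. The curve $\psi(C_x)$ therefore lies in a hyperplane that does not contain $\psi(S)$. Hence $\dim\psi(S)=2$, a contradiction.
\end{proof}

\begin{theorem}\label{thmfinite}
The map $\phi_m$ is generically finite for all $m\ge l_1(r)$.
\end{theorem}

\begin{proof}
Put $t=m-a-1$. Since $a\le\max\{4,r+1\}$, we have $t\ge5,6,7,7,8$ for $r=2,3,4,5,6$ respectively, and $t\ge r+1$ for $r\ge7$. In each case $t\ge r+1$ and $t^2>9r$. By \eqref{square}, $L=tH|_S$ satisfies $L^2>9$. Now apply Proposition \ref{finite} and Lemma \ref{reduce}.
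\end{proof}

\section{The birationality}

We keep the notation of Set-up \ref{set}.

\begin{proposition}\label{bir}
Let $k$ be a positive integer such that $rH\cdot C\ge k$ for every curve $C$ through a very general point of $Y$. Let $t\ge r+1$ be an integer with
\[
k(t-k)>2r .
\]
Then $\phi_{a+1+t}$ is birational.
\end{proposition}

\begin{proof}
Let $S$ be a component of $F$ and put $L=tH|_S$. Since $t>k+2r/k\ge\sqrt{8r}$, we have $L^2\ge t^2/r>8$ by \eqref{square}. As $F$ is very general, the hypothesis on curves applies at very general points of $S$.

Suppose that $|K_S+\up L|$ fails to distinguish two distinct such points. The divisor $E$ of Lemma \ref{key} then has $L\cdot E\ge tk/r$. Taking $\gamma=tk/r$ gives
\[
\frac{tk}{r}\le2+\frac{k^2}{r},
\]
contrary to $k(t-k)>2r$. So $|K_S+\up L|$ gives a birational map, and Lemma \ref{reduce} applies.
\end{proof}

\begin{theorem}\label{thmbir}
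The map $\phi_m$ is birational for all $m\ge m_1(r)$.
\end{theorem}

\begin{proof}
\emph{Step 1. Taking $k=1$.} The divisor $rH$ is Cartier and big, so it has degree at least $1$ on every curve through a general point. Proposition \ref{bir} therefore applies with $k=1$ and any $t\ge2r+2$. Hence $\phi_m$ is birational for $m\ge11$ if $r=2$, and for $m\ge3r+4$ if $r\ge3$. This proves the theorem for $r\le4$.

\emph{Step 2. Taking $k=2$.} Let $r\ge5$, put $n=3r+4$, and let $C$ be a curve through a very general point of $Y$. By Step 1, $\phi_n$ maps $C$ birationally onto its image. This image has geometric genus at least $2$, and so has degree at least $4$. The map $\phi_n$ is defined by the sections of $\lfloor nH\rfloor$, and $C$ does not lie in the fractional part of $nH$. Hence $nH\cdot C\ge\lfloor nH\rfloor\cdot C\ge4$, and
\[
rH\cdot C\ge\frac{4r}{3r+4}>1 .
\]
The left side is an integer, so it is at least $2$. Proposition \ref{bir} now applies with $k=2$ and any $t\ge r+3$. As $a\le r+1$, the map $\phi_m$ is birational for all $m\ge2r+5$.
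\end{proof}

Theorems \ref{thmfinite} and \ref{thmbir} are the two parts of the Main Theorem.

\begin{thebibliography}{99}

\bibitem{CC} J.~A. Chen, M. Chen, Explicit birational geometry of 3-folds and 4-folds of general type, III, \emph{Compos. Math.} \textbf{151} (2015), 1041--1082.

\bibitem{Ch} M. Chen, Canonical stability in terms of singularity index for algebraic threefolds, \emph{Math. Proc. Camb. Phil. Soc.} \textbf{131} (2001), 241--264; arXiv:math/0004076.

\bibitem{Ch18} M. Chen, On minimal 3-folds of general type with maximal pluricanonical section index, \emph{Asian J. Math.} \textbf{22} (2018), 257--268.

\bibitem{EL} L. Ein, R. Lazarsfeld, Global generation of pluricanonical and adjoint linear series on smooth projective threefolds, \emph{J. Amer. Math. Soc.} \textbf{6} (1993), 875--903.

\bibitem{Han} J. Han, A linear bound for Fujita's freeness conjecture, arXiv:2609.01574.

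\bibitem{Hana} M. Hanamura, Stability of the pluricanonical maps of threefolds, \emph{Adv. Stud. Pure Math.} \textbf{10} (1987), 185--205.

\bibitem{Ka} Y. Kawamata, A generalization of Kodaira--Ramanujam's vanishing theorem, \emph{Math. Ann.} \textbf{261} (1982), 43--46.

\bibitem{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{Lan} A. Langer, Adjoint linear systems on normal log surfaces, \emph{Compositio Math.} \textbf{129} (2001), 47--66.

\bibitem{La97} R. Lazarsfeld, Lectures on linear series, \emph{IAS/Park City Math. Ser.} \textbf{3} (1997), 161--219; arXiv:alg-geom/9408011.

\bibitem{La04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Mas} V. Ma\c sek, Very ampleness of adjoint linear systems on smooth surfaces with boundary, \emph{Nagoya Math. J.} \textbf{153} (1999), 1--29.

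\bibitem{Mat} K. Matsuki, On pluricanonical maps for 3-folds of general type, \emph{J. Math. Soc. Japan} \textbf{38} (1986), 339--359.

\bibitem{Reid} M. Reid, Young person's guide to canonical singularities, \emph{Proc. Sympos. Pure Math.} \textbf{46}, Part 1 (1987), 345--414.

\bibitem{Reider} I. Reider, Vector bundles of rank 2 and linear systems on algebraic surfaces, \emph{Ann. of Math.} \textbf{127} (1988), 309--316.

\bibitem{Sa84} F. Sakai, Weil divisors on normal surfaces, \emph{Duke Math. J.} \textbf{51} (1984), 877--887.

\bibitem{Sa90} F. Sakai, Reider--Serrano's method on normal surfaces, \emph{Lecture Notes in Math.} \textbf{1417} (1990), 301--319.

\bibitem{Ta} S.~G. Tankeev, On $n$-dimensional canonically polarized varieties and varieties of fundamental type, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} \textbf{35} (1971), 31--44.

\bibitem{Vi} E. Viehweg, Vanishing theorems, \emph{J. reine angew. Math.} \textbf{335} (1982), 1--8.

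\bibitem{YZZ} F. Ye, T. Zhang, Z. Zhu, Sakai's theorem for $\QQ$-divisors on surfaces and applications, \emph{Asian J. Math.} \textbf{22} (2018), 761--786.

\bibitem{Zh} Tianyue Zhang, On generic finiteness of pluricanonical maps of threefolds of general type, arXiv:2607.02066.

\end{thebibliography}
\end{document}
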